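\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fS}{\mathfrak{S}}
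\newcommand{\bR}{\mathbf{R}}
\newcommand{\sgn}{\mathrm{sgn}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Syzygies and abelian subvarieties]{Abelian subvarieties of bounded degree decide the syzygies of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a necessary and sufficient Reider-type criterion for higher syzygies on complex abelian varieties of every dimension. An ample line bundle satisfies property $(N_p)$ if and only if its restrictions to the abelian subvarieties of explicitly bounded degree do. The same holds for Koszulness of the section ring. We also express the first non-linear Betti numbers exactly in terms of those of a single subvariety. As an application, we characterize numerically the projectively normal line bundles with $(L^3)>216$ on abelian threefolds.
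\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $L$ be an ample line bundle on a complex abelian variety $X$ of dimension $g$, and let $R=R(X,L)=\bigoplus_{h\geq0}H^0(X,L^h)$ be its section ring. The syzygies of $R$ over $\Sym R_1$ are recorded by the cohomology groups $K_{a,q}(X,L)$ of the Koszul complexes
\[
\wedge^{a+1}R_1\otimes R_{q-1}\longrightarrow\wedge^{a}R_1\otimes R_q\longrightarrow\wedge^{a-1}R_1\otimes R_{q+1}.
\]
Property $(N_p)$ of Green and Lazarsfeld asks that $K_{a,q}(X,L)=0$ for all $a\leq p$ and $q\geq2$. Thus $(N_0)$ is projective normality, and $(N_1)$ adds that the homogeneous ideal is generated by quadrics.

Pareschi \cite{Pa} proved that the $(p+3)$-rd power of an ample line bundle always satisfies $(N_p)$. For line bundles that are not powers, Lazarsfeld, Pareschi and Popa \cite{LPP} deduced $(N_p)$ from local positivity. K\"uronya and Lozovanu \cite{KL} then found an exact answer on surfaces, modelled on Reider's theorem \cite{Re}: when $(L^2)\geq5(p+2)^2$, property $(N_p)$ fails precisely if there is an elliptic curve of degree at most $p+2$. Ito \cite{I1} weakened the hypothesis to $(L^2)>4(p+2)^2$.

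The subsequent work on $(N_p)$ in higher dimension has produced sufficient conditions. Its main tool is the basepoint-freeness threshold $\beta(L)$ of Jiang and Pareschi \cite{JP}, together with Caucci's theorem \cite{Ca} that $\beta(L)<1/(p+2)$ implies $(N_p)$. After results of Lozovanu \cite{Lo} and Ito \cite{I2} on threefolds, Jiang \cite{J} obtained $(N_p)$ whenever every abelian subvariety of dimension $k>0$ has degree greater than $(2k(p+2))^k$. The conjecture of Ito and Lozovanu removes the factor $2$.

Whatever the constant, a statement of this kind is silent once a subvariety of small degree is present. The threshold does not decide these cases either, because Caucci's inequality is not necessary. For instance, if $p\geq1$ and $|M|$ has base points but no base divisor, then $M^{p+2}$ satisfies $(N_p)$ by \cite{PP2}, although $\beta(M^{p+2})=1/(p+2)$. Our aim is to recover the \emph{equivalence} of \cite{KL} in every dimension.

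\subsection{Description of the main result}
An elliptic curve has degree at most $p+2$ exactly when it fails $(N_p)$ itself. This is the form in which the theorem on surfaces generalizes. Put
\[
D_k=\begin{cases}k^k&\text{if }1\leq k\leq3,\\(2k)^k&\text{if }k\geq4,\end{cases}
\qquad c_k=\Big(\frac{D_k}{k!}\Big)^{1/k}<6 .
\]

\begin{theorem}\label{thm:main}
Let $L$ be an ample line bundle on a complex abelian variety $X$, and let $p\geq0$. The following are equivalent.
\begin{enumerate}
\item The restriction $L|_B$ satisfies $(N_p)$ for every abelian subvariety $B\subseteq X$ of dimension $k>0$ with $(L^k\cdot B)\leq D_k(p+2)^k$.
\item $L$ satisfies $(N_p)$.
\end{enumerate}
In particular, if $(L^g)>D_g(p+2)^g$, then $(N_p)$ can fail on $X$ only because it fails on a proper abelian subvariety of bounded degree.
\end{theorem}

Call a polarized abelian variety a \emph{minimal obstruction} if it fails $(N_p)$ while all its proper abelian subvarieties satisfy it. The theorem says that $(N_p)$ is equivalent to containing no minimal obstruction, and that the minimal obstructions of a given dimension lie in finitely many moduli spaces. The order of growth $p^k$ of the degree bound is optimal (Example~\ref{ex:jacobian}).

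Each implication comes from a more precise result. The first needs no numerical hypothesis. In particular, it does not require $H^0(X,L)\to H^0(B,L|_B)$ to be onto.

\begin{theorem}\label{thm:introrestriction}
If $L$ satisfies $(N_p)$, then so does its restriction to every abelian subvariety.
\end{theorem}

The second counts the syzygies at the step where linearity breaks down. We regard $(N_{-1})$ as the empty condition.

\begin{theorem}\label{thm:introbetti}
Among the abelian subvarieties $B\subseteq X$, including $0$ and $X$, that minimize
\[
\frac{h^0(B,L|_B)}{\big(c_g(p+2)\big)^{\dim B}},
\]
choose one of largest dimension. Then $L$ satisfies $(N_p)$ if and only if $L|_B$ does. If $L$ satisfies $(N_{p-1})$, then for every $q\geq2$
\[
\dim K_{p,q}(X,L)=(p+q)^{g-\dim B}\cdot\frac{h^0(X,L)}{h^0(B,L|_B)}\cdot\dim K_{p,q}(B,L|_B).
\]
\end{theorem}

The closest earlier results are the following. Theorem~\ref{thm:introrestriction} for an elliptic curve on a surface with $(L^2)\geq4p+5$ is \cite[Theorem 4.1]{KL}. Ito proved that $\beta(L)\geq\beta(L|_B)$, and gave an upper bound for $\beta(L)$ in terms of $B$ when $B$ is a divisor \cite[Lemmas 3.4 and 4.3]{I2}. He also obtained an exact criterion for base point freeness on threefolds \cite[Corollary 1.4]{I2}. Our results compare the syzygies themselves, whatever the threshold of $B$ may be.

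The constants $D_k$ are imported from \cite{I2,J}, and we do not improve them. Nor do we list the minimal obstructions of dimension at least two for general $p$.

\subsection{Consequences}
If only curves can have small degree, the criterion takes the same shape as on surfaces.

\begin{corollary}\label{cor:elliptic}
Assume that $g\geq2$ and that $(L^k\cdot B)>D_k(p+2)^k$ for all abelian subvarieties $B\subseteq X$ of dimension $k\geq2$. Then $L$ satisfies $(N_p)$ if and only if every elliptic curve in $X$ has degree at least $p+3$.

Suppose moreover that $h^0(L|_B)>(c_g(p+2))^k$ for all such $B$, and that the least degree of an elliptic curve in $X$ is $p+2$. Then
\[
\dim K_{p,2}(X,L)=(p+2)^{g-2}\,h^0(X,L).
\]
\end{corollary}

For $p=0$ the two-dimensional obstructions are known, so that the answer on threefolds is entirely numerical.

\begin{corollary}\label{cor:threefold}
An ample line bundle $L$ with $(L^3)>216$ on an abelian threefold $X$ is projectively normal if and only if $X$ contains none of the following:
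\begin{enumerate}
\item an elliptic curve $C$ with $(L\cdot C)\leq2$;
\item an abelian surface $S$ with $(L^2\cdot S)\leq12$;
\item an abelian surface $S$ on which $L$ has type $(2,4)$.
\end{enumerate}
\end{corollary}

Recall that $R$ is \emph{Koszul} if $\Tor^R_i(\CC,\CC)$ is concentrated in degree $i$ for every $i$. Although this is an infinite list of conditions, one degree bound handles all of them.

\begin{theorem}\label{thm:koszul}
The following are equivalent.
\begin{enumerate}
\item $R(B,L|_B)$ is Koszul for every abelian subvariety $B\subseteq X$ of dimension $k>0$ with $(L^k\cdot B)\leq4^kD_k$.
\item $R(X,L)$ is Koszul.
\item $R(B,L|_B)$ is Koszul for every abelian subvariety $B\subseteq X$.
\end{enumerate}
\end{theorem}

\subsection{Sketch of the proof}
Let $\pi\colon X\to Y=X/B$ be the quotient map and $\sR_h=\pi_*L^h$. After an isogeny of $Y$, the algebra $\bigoplus\sR_h$ becomes the constant algebra $R(B,L|_B)$, twisted by the powers of a line bundle. The class of that line bundle is a rational polarization $\ell$ on $Y$. The choice of $B$ in Theorem~\ref{thm:introbetti} leaves no subvariety of small degree in $Y$, so $\beta(\ell)$ is small.

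Take $p=0$. The multiplication $R_1\otimes R_1\to R_2$ is induced by the map $\sR_1\boxtimes\sR_1\to\Delta_*\sR_2$ on $Y\times Y$. The subsheaf $\sI_\Delta\cdot(\sR_1\boxtimes\sR_1)$ has no higher cohomology, because $\beta(\ell)<1/2$. What remains is the bundle map $\sR_1\otimes\sR_1\to\sR_2$ on $Y$. Its kernel and image have no higher cohomology, and its cokernel has fibre $K_{0,2}(B,L|_B)$. Hence $K_{0,2}(X,L)$ is the space of sections of this cokernel. For higher syzygies, we attach a complex of sheaves to a tree and filter it by the ideals of the diagonals along the edges. Stars give $(N_p)$, and paths give Koszulness.

In the other direction we have no positivity on $Y$. The observation that replaces it is that the truncated Koszul complexes of a line bundle with $(N_p)$ satisfy generic vanishing. They continue to do so when the twists are restricted to $\Pic^0(Y)$. This forces their higher direct images on $Y$ to vanish, and the syzygies of $B$ are read off from the fibre at the origin.

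The use of diagonals to study syzygies goes back to Green \cite{G2} and Inamdar \cite{In}. Passing to differences of coordinates is an idea of \cite{LPP}. Rational twists were introduced in \cite{JP} and applied to higher syzygies in \cite{Ca}.

\subsection{Notation and terminology}
We work over $\CC$. The origin of an abelian variety is $o$, its ideal sheaf is $\sI_o$, and $\mu_n$ is multiplication by $n$. For $\ell\in\NS(Y)_\QQ$ we put $\chi(\ell)=(\ell^{\dim Y})/(\dim Y)!$. Hypercohomology is written $\HH^i$, and cohomology sheaves are written $\sH^i$. The section ring of a point is $\CC[t]$, which has all the properties under discussion.

The proofs apply to all weights at once. Following \cite{Pa}, for $r\geq0$ we say that $L$ satisfies $(N_p^r)$ if $K_{a,q}(X,L)=0$ for all $a\leq p$ and $q\geq r+2$. Thus $(N_p^0)$ is $(N_p)$. We do not assume that $L$ is globally generated.

\subsection{Organization of the paper}
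Section 2 introduces the polarization on the quotient and proves two vanishing lemmas. Section 3 passes from a subvariety to $X$, and Section 4 passes from $X$ to its subvarieties. The corollaries and two examples are in Section 5.

\section{Quotient polarizations and vanishing}

\subsection{Basepoint-freeness thresholds}
Let $\sF$ be a coherent sheaf on an abelian variety $Y$, and let $\eta\in\NS(Y)_\QQ$. The twisted sheaf $\sF\langle\eta\rangle$ is \emph{IT(0)} if, for sufficiently divisible $n$, the sheaf $\mu_n^*\sF\otimes N$ has no higher cohomology for any line bundle $N$ of class $n^2\eta$. The threshold of an ample rational class $\ell$ is characterized by
\[
\beta(\ell)<x\quad\Longleftrightarrow\quad\sI_o\langle x\ell\rangle\text{ is IT(0)}\qquad(x\in\QQ);
\]
see \cite[Section 8]{JP} and \cite[Lemma 3.3]{Ca}. One has $\beta(m\ell)=\beta(\ell)/m$, and $\beta(\ell)\leq1$ if $\ell$ is integral. We set $\beta=0$ on a point.

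\begin{theorem}[Jiang, Ito]\label{thm:JI}
Let $\ell$ be an ample rational class on $Y$, and let $b>0$ be rational. Then $\beta(\ell)<b$ in each of the following cases.
\begin{enumerate}
\item $((b\ell)^k\cdot Y')>(2k)^k$ for every abelian subvariety $Y'\subseteq Y$ of dimension $k>0$.
\item $\dim Y\leq3$, and $((b\ell)^k\cdot Y')>k^k$ for every such $Y'$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.5]{J}, where $\ell$ and $1/b$ are integral. The general case follows on replacing $(\ell,b)$ by $(m\ell,b/m)$. With the same rescaling, part (2) is \cite[Theorem 1.2]{I2} together with the cases of curves and surfaces recalled in the introduction of that paper.

\subsection{The polarization on a quotient}\label{ss:quotient}
Fix an abelian subvariety $B\subseteq X$. For the rest of the paper we write
\[
\pi\colon X\to Y=X/B,\qquad R=R(X,L),\qquad A=R(B,L|_B),\qquad\sR_h=\pi_*L^h .
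\]
For $h\geq1$ the higher direct images of $L^h$ vanish. So $\sR_h$ is a vector bundle with fibre $A_h$ at $o$, its space of sections is $R_h$, and it has no higher cohomology.

Let $Z\subseteq X$ be the complementary abelian subvariety of $B$ with respect to $L$. Addition $B\times Z\to X$ is an isogeny, and it pulls $L$ back to $L|_B\boxtimes L|_Z$ \cite[Section 5.3]{BL}. The restriction $f=\pi|_Z$ is an isogeny onto $Y$, and $X\times_YZ\cong B\times Z$. Flat base change therefore gives isomorphisms
\begin{equation}\label{eq:constant}
f^*\sR_h\cong A_h\otimes_\CC(L|_Z)^h,
\end{equation}
compatible with multiplication. The \emph{quotient polarization} is the ample class $\ell\in\NS(Y)_\QQ$ with $f^*\ell=[L|_Z]$.

By \eqref{eq:constant}, the Chern character of $\sR_1$ is $h^0(L|_B)\exp(\ell)$. For an abelian subvariety $Y'\subseteq Y$, Riemann--Roch for $\sR_1|_{Y'}$ yields
\begin{equation}\label{eq:chi}
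h^0\big(L|_{\pi^{-1}(Y')}\big)=h^0(L|_B)\cdot\chi(\ell|_{Y'}).
\end{equation}

The extremal choice below is the one familiar from the canonical filtration of a Euclidean lattice \cite{Gr}.

\begin{proposition}\label{prop:extremal}
Let $b>0$ be rational, and put $t=c_g/b$. Among the abelian subvarieties minimizing $h^0(L|_B)/t^{\dim B}$, let $B$ have largest dimension. Then $h^0(L|_B)\leq t^{\dim B}$ and $\beta(\ell)<b$. If $(L^g)>D_g/b^g$, then $B\neq X$.
\end{proposition}

\begin{proof}
The ratio equals $1$ for $B=0$ and takes only finitely many values below $1$. So the minimum exists and is at most $1$. Since $t^g=D_g/(g!\,b^g)$, this proves the first and last assertions.

Let $Y'\subseteq Y$ be an abelian subvariety of dimension $k>0$. The ratio for $\pi^{-1}(Y')$ is strictly larger than that for $B$, so \eqref{eq:chi} gives $\chi(\ell|_{Y'})>t^k$. Equivalently,
\[
((b\ell)^k\cdot Y')>k!\,c_g^k .
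\]
The sequence $(k^k/k!)^{1/k}$ is increasing, as it consists of the successive geometric means of $1,2,(3/2)^2,(4/3)^3,\dots$. Hence $k!\,c_g^k\geq k^k$ if $g\leq3$, and $k!\,c_g^k\geq(2k)^k$ if $g\geq4$. Theorem~\ref{thm:JI} now applies.
\end{proof}

\subsection{Two vanishing lemmas}
The first lemma is a version, for complexes, of a standard argument in generic vanishing theory; compare \cite{Ha} and \cite[Proposition 3.1]{PP3}.

\begin{lemma}\label{lem:GV}
Let $\sE$ be a bounded complex of coherent sheaves on an abelian variety $Y$. Assume that $\HH^1(Y,\sE)=0$, and that $\HH^i(Y,\sE\otimes\alpha)=0$ for all $i\geq2$ and all $\alpha\in\Pic^0(Y)$. Then, for every $i>0$,
\begin{enumerate}
\item $\HH^i(Y,\sE\otimes N)=0$ for every ample line bundle $N$;
\item $\sH^i(\sE)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=\dim Y$, let $\sP$ be the Poincar\'e bundle on $Y\times\widehat Y$, and set $\widehat\sE=\bR\pr_{2*}(\sP\otimes\pr_1^*\sE)$. The derived fibre of $\widehat\sE$ at $\alpha$ is $\bR\Gamma(\sE\otimes\alpha)$, and the top cohomology sheaf commutes with base change. Thus $\sH^j(\widehat\sE)=0$ for $j\geq2$, while the support of $\sH^1(\widehat\sE)$ misses the origin and has dimension less than $y$. The hypercohomology spectral sequence gives
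\[
\HH^{y+i}(\widehat Y,\widehat\sE\otimes G)=0\qquad(i>0)
\]
for every vector bundle $G$ on $\widehat Y$.

The transform $\widehat N$ of an ample line bundle is a vector bundle. For $G=(-1)^*\widehat N$, Mukai's inversion theorem \cite[Theorem 2.2]{Mu} reads $\bR\pr_{1*}(\sP\otimes\pr_2^*G)\cong N[-y]$. By the projection formula,
\[
\HH^i(Y,\sE\otimes N)\cong\HH^{y+i}(\widehat Y,\widehat\sE\otimes G),
\]
which proves (1). For $N$ sufficiently ample the left side equals $H^0(\sH^i(\sE)\otimes N)$, and $\sH^i(\sE)\otimes N$ is globally generated. This proves (2).
\end{proof}

A \emph{weighted tree} $\Gamma$ is a finite tree with vertex set $I$, edge set $E$ and positive integers $w_v$ for $v\in I$. Given a rational number $b>0$, we call $\Gamma$ \emph{$b$-positive} if the real quadratic form
\[
Q_b(x)=\sum_{v\in I}w_vx_v^2-b\sum_{\{u,v\}\in E}(x_u-x_v)^2
\]
is positive semidefinite. Contracting a set $T\subseteq E$ of edges, and adding up the weights of identified vertices, gives a weighted tree $\Gamma/T$. We denote its vertex set by $I/T$. Its form is the restriction of $Q_b$ to a subspace, so contraction preserves $b$-positivity.

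For an edge $e=\{u,v\}$, let $\sI_e\subseteq\sO_{Y^I}$ be the ideal of the diagonal $\{y_u=y_v\}$. Choose a vertex $v_0$ and orient the edges. Because $\Gamma$ is a tree, the coordinate $y_{v_0}$ and the differences along the edges define an isomorphism
\begin{equation}\label{eq:differences}
Y^I\cong Y\times Y^E .
\end{equation}
It identifies $\sI_e$ with the pull-back of $\sI_o$ from the factor $e$. Hence it identifies the product $\sJ_\Gamma=\prod_{e\in E}\sI_e$ with $\sO_Y\boxtimes\sI_o^{\boxtimes E}$.

\begin{lemma}\label{lem:tree}
Assume that $\beta(\ell)<b$ and that $\Gamma$ is $b$-positive. Let $\sV$ be a vector bundle on $Y^I$ whose pull-back to $Z^I$ is a direct sum of copies of $\boxtimes_{v\in I}(L|_Z)^{w_v}$. Then $H^i(Y^I,\sJ_\Gamma\otimes\sV)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Choose a rational number $b'$ with $\beta(\ell)<b'<b$. The form $Q_{b'}$ is positive definite, and so is $Q=Q_{b'}-\varepsilon x_{v_0}^2$ for a small rational $\varepsilon>0$. Consider the classes
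\[
\lambda=\sum_{v\in I}w_v\pr_v^*\ell,\qquad
\eta=\varepsilon\pr_{v_0}^*\ell+b'\sum_{\{u,v\}\in E}(\pr_u-\pr_v)^*\ell .
\]
By \eqref{eq:differences} and the K\"unneth formula, $\sJ_\Gamma\langle\eta\rangle$ is IT(0). The Hermitian form of $\lambda-\eta$ is the tensor product of $Q$ with that of $\ell$, so $\lambda-\eta$ is ample.

Take $n$ sufficiently divisible, so that in particular $\mu_n\colon Y^I\to Y^I$ factors through $Z^I$. Then $\mu_n^*\sV$ is a sum of line bundles of class $n^2\lambda$. Thus $\mu_n^*(\sJ_\Gamma\otimes\sV)$ is a sum of sheaves, each the product of an IT(0) sheaf and an ample line bundle. It has no higher cohomology by Lemma~\ref{lem:GV}(1). Finally, $\sJ_\Gamma\otimes\sV$ is a direct summand of $\mu_{n*}\mu_n^*(\sJ_\Gamma\otimes\sV)$.
\end{proof}

\section{From a subvariety to the ambient variety}

We keep the notation of Subsection~\ref{ss:quotient}. This section proves the following two statements. They hold for any $B$ whose quotient is sufficiently positive.

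\begin{theorem}\label{thm:betti}
Let $p,r\geq0$. Assume that $\beta(\ell)<\frac{r+1}{p+r+2}$ and that $L|_B$ satisfies $(N^r_{p-1})$. Then, for all $0\leq a\leq p$ and $q\geq r+2$,
\[
\dim K_{a,q}(X,L)=(a+q)^{\dim Y}\,\chi(\ell)\,\dim K_{a,q}(B,L|_B).
\]
In particular, if $L|_B$ satisfies $(N_p^r)$, then so does $L$.
\end{theorem}

\begin{theorem}\label{thm:koszulup}
If $\beta(\ell)<1/4$ and $A$ is Koszul, then $R$ is Koszul.
\end{theorem}

For $B=0$, Theorem~\ref{thm:betti} reduces to the vanishing theorems \cite[Theorem 1.1]{Ca} and \cite[Proposition 2.5]{I2}.

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorems~\ref{thm:main} and \ref{thm:koszul}]
Suppose that $L$ fails $(N_p)$. Let $X'\subseteq X$ be an abelian subvariety of least dimension on which it fails, and put $k=\dim X'>0$. By (1) we have $(L^k\cdot X')>D_k(p+2)^k$.

Apply Proposition~\ref{prop:extremal} to $X'$ with $b=1/(p+2)$. We obtain a proper abelian subvariety $B\subsetneq X'$ whose quotient has threshold less than $1/(p+2)$. By minimality, $L|_B$ satisfies $(N_p)$. Theorem~\ref{thm:betti} shows that $L|_{X'}$ does too, a contradiction.

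For Koszulness, argue in the same way with $b=1/4$ and Theorem~\ref{thm:koszulup}.
\end{proof}

\subsection{The complex of a weighted tree}\label{ss:complex}
Let $\Gamma$ be a weighted tree and $M=\bigoplus_{h\geq0} M_h$ a commutative graded algebra with $M_0=\CC$. For $S\subseteq E$ put
\[
M(S)=\bigotimes_{c\in I/S}M_{w_c},
\]
where $w_c$ is the weight of $c$ in $\Gamma/S$. For $e\notin S$, multiplying the factors at the two ends of $e$ gives a map $m_e\colon M(S)\to M(S\cup\{e\})$. These maps commute. So we obtain a complex
\[
C^i(\Gamma;M)=\bigoplus_{|S|=i}M(S)\otimes\det(\CC^S),\qquad d=\sum_{e\notin S}m_e\otimes(e\wedge-),
\]
on which the automorphisms of $\Gamma$ act. For $T\subseteq E$, let $C_T(\Gamma;M)$ be the quotient complex formed by the summands with $S\subseteq T$. It is the tensor product of the complexes of the connected components of the forest $(I,T)$. We need two kinds of trees.

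\smallskip\noindent
\emph{Stars.} Let $\Sigma_{k,h}$ have a centre of weight $h$ and $k$ leaves of weight $1$. The symmetric group $\fS_k$ permutes the leaves. The representation $C^i(\Sigma_{k,h};M)$ is induced from the representation $(\sgn\otimes M_{h+i})\boxtimes M_1^{\otimes(k-i)}$ of $\fS_i\times\fS_{k-i}$. Up to non-zero scalars in the differentials, the sign-isotypic part is therefore the truncated Koszul complex
\[
\wedge^kM_1\otimes M_h\to\wedge^{k-1}M_1\otimes M_{h+1}\to\dots\to M_{h+k}.
\]
Hence
\begin{equation}\label{eq:star}
H^i\big(C(\Sigma_{k,h};M)\big)^{\sgn}=K_{k-i,h+i}(M)\qquad(i\geq1).
\end{equation}
For $k\geq1$ the star is $b$-positive with $b=h/(h+k)$. Indeed, for each leaf $j$,
\[
x_j^2-b(x_0-x_j)^2\geq-\frac{b}{1-b}\,x_0^2=-\frac hk\,x_0^2 .
\]

\smallskip\noindent
\emph{Paths.} Let $\Pi_n$ be the path with $n$ vertices of weight $1$. Then $C(\Pi_n;M)$ is the degree $n$ part of the reduced bar complex of $M$, so
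\begin{equation}\label{eq:path}
H^i\big(C(\Pi_n;M)\big)=\Tor^M_{n-i}(\CC,\CC)_n .
\end{equation}
Thus $M$ is Koszul if and only if these groups vanish for all $n$ and all $i>0$. Every path is $\frac14$-positive, since $(x-x')^2\leq2x^2+2x'^2$.

\subsection{The filtration by diagonals}
We now realize $C(\Gamma;R)$ by sheaves on $Y^I$. For $S\subseteq E$, let $\Delta_S\cong Y^{I/S}$ be the intersection of the diagonals along the edges in $S$, and put
\[
\sC(S)=\boxtimes_{c\in I/S}\,\sR_{w_c}.
\]
This is a vector bundle on $\Delta_S$, which we view as a sheaf on $Y^I$. Restriction to $\Delta_{S\cup\{e\}}$ followed by multiplication gives maps $\sC(S)\to\sC(S\cup\{e\})$. As above, they define a complex $\sC$, equivariant under the automorphisms of $\Gamma$. The sheaf $\sC(S)$ has space of sections $R(S)$ and no higher cohomology. Therefore
\begin{equation}\label{eq:hyper}
\HH^i(Y^I,\sC)=H^i\big(C(\Gamma;R)\big).
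\end{equation}

For $U\subseteq E$ write $\sI_U=\prod_{e\in U}\sI_e$. The subcomplexes
\[
F^j=\sum_{|U|=j}\sI_U\cdot\sC
\]
form a finite, decreasing, equivariant filtration of $\sC$.

For $T\subseteq E$, let $\sV_T$ be the complex of vector bundles on $\Delta_T$ formed by the restrictions $\sC(S)|_{\Delta_T}$ with $S\subseteq T$. By \eqref{eq:constant}, its pull-back to $Z^{I/T}$ is
\begin{equation}\label{eq:pullback}
C_T(\Gamma;A)\otimes_\CC\ \boxtimes_{c\in I/T}(L|_Z)^{w_c},
\end{equation}
with the constant differentials of $C_T(\Gamma;A)$.

\begin{proposition}\label{prop:graded}
Assume that $\beta(\ell)<b$ and that $\Gamma$ is $b$-positive. Then there are equivariant isomorphisms
\[
\HH^i(Y^I,F^j/F^{j+1})\cong\bigoplus_{|E\setminus T|=j}H^0\big(\Delta_T,\ \sJ_{\Gamma/T}\otimes\sH^i(\sV_T)\big).
\]
\end{proposition}

\begin{proof}
We first identify the graded pieces. In the coordinates \eqref{eq:differences},
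\[
\sO_{\Delta_S}=\sO_Y\boxtimes\big(\boxtimes_{e\in E}\sG_e\big),\qquad
\sG_e=\begin{cases}\sO_o&\text{if }e\in S,\\ \sO_Y&\text{if }e\notin S.\end{cases}
\]
On this sheaf, $F^\bullet$ is the tensor product of the two-step filtrations $\sG_e\supseteq\sI_o\sG_e$. Its $j$-th graded piece is thus a direct sum over the subsets $U\subseteq E$ with $j$ elements. The summand indexed by $U$ has $\sI_o\sG_e$ in the factors $e\in U$, and $\sO_o$ in the factors $e\in T=E\setminus U$. It vanishes if $S$ meets $U$. If $S\subseteq T$, it is the ideal $\sJ_{\Gamma/T}$ on $\Delta_T$.

Since $\sC(S)$ is locally free on $\Delta_S$, the natural map
\[
\bigoplus_{|U|=j}\ \sI_U\sC\Big/\sum_{e\notin U}\sI_e\sI_U\sC\longrightarrow F^j/F^{j+1}
\]
is an isomorphism. The summand indexed by $U$ is the complex $\sJ_{\Gamma/T}\otimes\sV_T$.

By \eqref{eq:pullback}, the differentials of $\sV_T$ have constant rank. Hence $\sH^i(\sV_T)$ is a vector bundle, and
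\[
\sH^i(\sJ_{\Gamma/T}\otimes\sV_T)=\sJ_{\Gamma/T}\otimes\sH^i(\sV_T).
\]
The tree $\Gamma/T$ is $b$-positive, and \eqref{eq:pullback} shows that Lemma~\ref{lem:tree} applies to $\sH^i(\sV_T)$. So these cohomology sheaves have no higher cohomology, and the hypercohomology spectral sequence gives the result.
\end{proof}

\subsection{Betti numbers and the Koszul property}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Put $k=a+1$, $h=q-1$ and $\Gamma=\Sigma_{k,h}$. Proposition~\ref{prop:graded} applies, because
\[
\frac{h}{h+k}=\frac{q-1}{a+q}\geq\frac{r+1}{p+r+2}>\beta(\ell).
\]
By \eqref{eq:star} and \eqref{eq:hyper}, we have $K_{a,q}(X,L)=\HH^1(\sC)^{\sgn}$.

Let $T\subsetneq E$ and $i\geq1$. The subgroup $\fS_T\subseteq\fS_k$ acts trivially on $\Delta_T$, on $\sJ_{\Gamma/T}$, and on the line bundle in \eqref{eq:pullback}. Moreover
\[
C_T(\Gamma;A)=C(\Sigma_{|T|,h};A)\otimes A_1^{\otimes(k-|T|)}.
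\]
By \eqref{eq:star}, the part of $\sH^i(\sV_T)$ on which $\fS_T$ acts by the sign therefore has fibre
\[
K_{|T|-i,\,h+i}(B,L|_B)\otimes A_1^{\otimes(k-|T|)}.
\]
This is zero, as $|T|-i\leq p-1$ and $h+i\geq r+2$.

If an element of the direct sum in Proposition~\ref{prop:graded} transforms by the sign of $\fS_k$, then its $T$-component transforms by the sign of $\fS_T$. It follows that $\HH^i(F^j/F^{j+1})^{\sgn}=0$ for all $i,j\geq1$. Hence $\HH^i(F^1)^{\sgn}=0$ for $i\geq1$, and
\[
K_{a,q}(X,L)\cong\HH^1(\sC/F^1)^{\sgn}=H^0\big(Y,\sH^1(\sV_E)^{\sgn}\big).
\]
The bundle $\sH^1(\sV_E)^{\sgn}$ on $\Delta_E=Y$ pulls back under $f$ to $K_{a,q}(B,L|_B)\otimes(L|_Z)^{a+q}$. It therefore has no higher cohomology, and its Euler characteristic is $\dim K_{a,q}(B,L|_B)\cdot\chi((a+q)\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszulup}]
Take $\Gamma=\Pi_n$. Each $C_T(\Gamma;A)$ is a tensor product of complexes $C(\Pi_m;A)$. By \eqref{eq:path}, it has no cohomology in positive degrees. Hence $\sH^i(\sV_T)=0$ for all $T$ and all $i>0$. Proposition~\ref{prop:graded} gives $\HH^i(\sC)=0$ for $i>0$. As $n$ is arbitrary, $R$ is Koszul by \eqref{eq:hyper} and \eqref{eq:path}.
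\end{proof}

\section{Restricting syzygies to abelian subvarieties}

In this section $B\subseteq X$ is arbitrary, and nothing is assumed about $\beta(\ell)$.

\begin{theorem}\label{thm:restriction}
\leavevmode
\begin{enumerate}
\item If $L$ satisfies $(N_p^r)$, then so does $L|_B$.
\item If $R$ is Koszul, then so is $A$.
\end{enumerate}
\end{theorem}

\begin{proof}[End of the proofs of Theorems~\ref{thm:main}, \ref{thm:introrestriction}, \ref{thm:introbetti} and \ref{thm:koszul}]
Part (1) with $r=0$ is Theorem~\ref{thm:introrestriction}, which contains $(2)\Rightarrow(1)$ of Theorem~\ref{thm:main}. Part (2) is $(2)\Rightarrow(3)$ of Theorem~\ref{thm:koszul}, and $(3)\Rightarrow(1)$ there is trivial.

For the subvariety $B$ of Theorem~\ref{thm:introbetti}, Proposition~\ref{prop:extremal} gives $\beta(\ell)<1/(p+2)$. The equivalence then follows from part (1) and Theorem~\ref{thm:betti}. If $L$ satisfies $(N_{p-1})$, so does $L|_B$, and the formula follows from Theorem~\ref{thm:betti} and \eqref{eq:chi}.
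\end{proof}

\begin{remark}
The same arguments prove Theorem~\ref{thm:main} for $(N_p^r)$, with $p+2$ replaced by $(p+r+2)/(r+1)$ in the degree bound.
\end{remark}

Both parts of Theorem~\ref{thm:restriction} rest on the following induction. It converts vanishing for the trivial twist alone into vanishing of direct images.

\begin{proposition}\label{prop:bootstrap}
Let $h\geq1$, and let $\sF_{-1}=0,\sF_0,\dots,\sF_m$ be bounded complexes of coherent sheaves on $X$. Suppose that for $0\leq k\leq m$ there is an exact sequence of complexes
\begin{equation}\label{eq:recursion}
0\longrightarrow\sF_{k-1}\otimes L[-1]\longrightarrow\sF_k\longrightarrow W_k\otimes L^h\longrightarrow0,
\end{equation}
where $W_k$ is a bounded complex of finite-dimensional vector spaces with no cohomology in positive degrees. If $\HH^1(X,\sF_k)=0$ for all $k\leq m$, then $R^i\pi_*\sF_k=0$ for all $i>0$ and $k\leq m$.
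\end{proposition}

\begin{proof}
We show by induction on $k$ that
\begin{equation}\label{eq:alltwists}
\HH^i(X,\sF_k\otimes\alpha)=0\qquad\text{for all }i\geq2\text{ and }\alpha\in\Pic^0(X).
\end{equation}
This is trivial for $k=-1$. If it holds for $k-1$, then Lemma~\ref{lem:GV}(1) on $X$ gives $\HH^{i-1}(\sF_{k-1}\otimes L\otimes\alpha)=0$ for $i\geq2$. Also $\HH^i(W_k\otimes L^h\otimes\alpha)=0$ for $i>0$. So \eqref{eq:recursion} yields \eqref{eq:alltwists} for $k$.

Now let $\sE=\bR\pi_*\sF_k$. For $\alpha\in\Pic^0(Y)$ we have $\HH^i(Y,\sE\otimes\alpha)=\HH^i(X,\sF_k\otimes\pi^*\alpha)$. Thus $\sE$ satisfies the hypotheses of Lemma~\ref{lem:GV} on $Y$, and part (2) of that lemma concludes the proof.
\end{proof}

In both applications, the terms of $\sF_k$ are sums of positive powers of $L$. Their hypercohomology is then computed by global sections, and $\bR\pi_*\sF_k$ is the complex of vector bundles obtained by applying $\pi_*$ termwise. If a bounded complex of vector bundles is exact in positive degrees, so are its fibres. We will use the fibre at $o\in Y$, where each $L^j$ is replaced by $A_j$.

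\begin{proof}[Proof of Theorem~\ref{thm:restriction}(1)]
Fix $q\geq r+2$, and put $h=q-1$ and $V=R_1$. For $0\leq k\leq p+1$ consider the Koszul complex
\[
\sF_k=\big[\wedge^kV\otimes L^h\to\wedge^{k-1}V\otimes L^{h+1}\to\dots\to L^{h+k}\big],
\]
placed in degrees $0,\dots,k$. These complexes satisfy \eqref{eq:recursion} with $W_k=\wedge^kV$, and $\HH^1(\sF_k)=K_{k-1,q}(X,L)=0$.

For a vector space $W$ with a linear map to $A_1$, write $K_{a,q}(A;W)$ for the Koszul cohomology of $A$ formed with $\wedge^\bullet W$. Proposition~\ref{prop:bootstrap}, followed by passage to the fibre at $o$, gives
\[
K_{a,q}(A;V)=0\qquad(a\leq p).
\]

It remains to replace $V$ by $A_1$. Let $\overline V\subseteq A_1$ be the image of $V$. The kernel of $V\to\overline V$ acts on $A$ by zero. So $K_{a,q}(A;\overline V)$ is a direct summand of $K_{a,q}(A;V)$, and it vanishes for $a\leq p$. If $W\subset W'\subseteq A_1$ and $\dim W'/W=1$, there is an exact sequence
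\[
K_{a,q}(A;W)\longrightarrow K_{a,q}(A;W')\longrightarrow K_{a-1,q}(A;W).
\]
Enlarging $\overline V$ to $A_1$ one dimension at a time, we conclude that $K_{a,q}(B,L|_B)=0$ for $a\leq p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restriction}(2)]
Let $\sF_k$ be the bar complex $C(\Pi_{k+1};R)$ with its first tensor factor sheafified:
\[
\sF_k^i=\bigoplus_{\substack{h_0+\dots+h_{k-i}=k+1\\ h_j\geq1}}L^{h_0}\otimes R_{h_1}\otimes\dots\otimes R_{h_{k-i}} .
\]
The summands with $h_0\geq2$ form a subcomplex isomorphic to $\sF_{k-1}\otimes L[-1]$. The quotient is $W_k\otimes L$, where $W_0=\CC$ and $W_k=C(\Pi_k;R)$ for $k\geq1$. Since $R$ is Koszul, $W_k$ has no cohomology in positive degrees and $\HH^1(\sF_k)=H^1(C(\Pi_{k+1};R))=0$. So Proposition~\ref{prop:bootstrap} applies with $h=1$.

The fibre of $\pi_*\sF_k$ at $o$ is the degree $k+1$ part of the bar complex of the $R$-module $A_+=\bigoplus_{j>0}A_j$. Its $i$-th cohomology is $\Tor^R_{k-i}(A_+,\CC)_{k+1}$. Hence $\Tor^R_t(A_+,\CC)$ vanishes in degrees above $t+1$. By the sequence $0\to A_+\to A\to\CC\to0$, the same is true of $T_t=\Tor^R_t(A,\CC)$.

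That $A$ is then Koszul is a known change-of-rings argument (see \cite[Chapter 2, Section 5]{PoP}). We recall it, because $R\to A$ need not be onto. Consider the spectral sequence of graded vector spaces
\[
E^2_{s,t}=\Tor^A_s(\CC,T_t)\ \Longrightarrow\ \Tor^R_{s+t}(\CC,\CC).
\]
Let $i\geq1$, and assume that $\Tor^A_s(\CC,\CC)$ is concentrated in degree $s$ for all $s<i$. Filtering $T_t$ by degree shows that $E^2_{s,t}$ lives in degrees at most $s+t+1$ for $s<i$. So all differentials leaving the position $(i,0)$ have targets in degrees at most $i$. No differential arrives there, and the abutment is concentrated in degree $i$. Consequently $\Tor^A_i(\CC,T_0)$ vanishes in degrees above $i$.

Since $T_0$ lives in degrees $0$ and $1$, there is an exact sequence $0\to\CC(-1)^{\oplus c}\to T_0\to\CC\to0$. For $j>i$ it embeds $\Tor^A_i(\CC,\CC)_j$ into $\Tor^A_{i-1}(\CC,\CC)_{j-1}^{\oplus c}=0$. This completes the induction on $i$.
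\end{proof}

\section{Elliptic curves, threefolds and examples}

On an elliptic curve, a line bundle of degree $d\geq1$ satisfies $(N_p)$ if and only if $d\geq p+3$. For $d=p+2$ the group $K_{p,2}$ is one-dimensional. For $d\geq3$ both facts are read off from the Gorenstein resolution of the elliptic normal curve (see \cite{G1}). For $d\leq2$ they follow by counting sections.

\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
Under the first hypothesis, the subvarieties tested in Theorem~\ref{thm:main}(1) are the elliptic curves of degree at most $p+2$. All of these fail $(N_p)$, which proves the equivalence.

Under the additional hypotheses, let $B$ be as in Theorem~\ref{thm:introbetti}. The ratio minimized there equals $1$ for the point and exceeds $1$ in dimension at least two. It equals $1/c_g<1$ for an elliptic curve of degree $p+2$. So $B$ is such a curve. By the equivalence just proved, $L$ satisfies $(N_{p-1})$. Theorem~\ref{thm:introbetti} now gives
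\[
\dim K_{p,2}(X,L)=(p+2)^{g-1}\cdot\frac{h^0(X,L)}{p+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threefold}]
We use the classification on surfaces due to Koizumi, Ohbuchi, Lazarsfeld and Fuentes Garc\'ia \cite{FG}, as stated in \cite{Ag}. A very ample line bundle on an abelian surface is projectively normal unless it has type $(1,5)$, $(1,6)$ or $(2,4)$, and in these three cases it never is.

Each subvariety in the list fails $(N_0)$. In case (2) this is because $h^0(L|_S)\leq6$ forces $\dim\Sym^2H^0(L|_S)<h^0(L^2|_S)$. In case (3) the restriction either is not very ample or is excluded by the classification. So the conditions are necessary, by Theorem~\ref{thm:introrestriction}.

Conversely, assume that $X$ contains none of these subvarieties. Every elliptic curve in $X$ then satisfies $(N_0)$. On an abelian surface $S\subseteq X$ we have $(L^2\cdot S)\geq14$, and there is no elliptic curve of degree at most $2$. By Reider's theorem \cite{Re}, $L|_S$ is very ample. It is then projectively normal by the classification. Since $(L^3)>216=D_3\cdot2^3$, Theorem~\ref{thm:main} shows that $L$ satisfies $(N_0)$.
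\end{proof}

\begin{example}\label{ex:jacobian}
We show that minimal obstructions of dimension $g$ can have degree of order $p^g$. Let $(X,\Theta)$ be the Jacobian of a very general curve $C$ of genus $g\geq2$, so that $X$ is simple. For $p\geq g$, put $m=\lfloor p/g\rfloor+1$ and $L=\sO_X(m\Theta)$.

The restriction of $L$ to the Abel--Jacobi curve has degree $mg>2g-2$. Hence $h^0(L|_C)=mg-g+1\leq p+1$, and $p+2$ points of $C$ never impose independent conditions on $|L|$. Since $(N_p)$ implies $(p+1)$-very ampleness \cite{EGHP}, the pair $(X,L)$ is a minimal obstruction. Its degree is $g!\,m^g>g!\,(p/g)^g$.
\end{example}

\begin{example}\label{ex:surface}
From dimension three on, elliptic curves do not account for all failures, however large $(L^g)$ is. Let $(S,M)$ be a very general abelian surface of type $(1,10)$. It satisfies $(N_1)$ by Gross and Popescu \cite{GP}. The Hilbert series $H$ of its section ring satisfies
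\[
H(-t)=\frac{1-7t+13t^2+t^3}{(1+t)^3}.
\]
If the ring were Koszul, $1/H(-t)$ would have non-negative coefficients. By Pringsheim's theorem it would then have a pole on the positive real axis. But $1-7t+13t^2>0$ for all real $t$, so the ring is not Koszul.

Let $N$ be an ample line bundle on an abelian variety $Y$ of positive dimension. Put $X=S\times Y$ and $L=M\boxtimes N^m$ with $m\geq5$. The quotient polarization on $X/S$ has threshold at most $1/m$. By Theorem~\ref{thm:betti}, $L$ satisfies $(N_1)$. By Theorem~\ref{thm:restriction}, $R(X,L)$ is not Koszul. As $m$ grows, $(L^g)$ and the degrees of all elliptic curves in $X$ tend to infinity.
\end{example}

\begin{thebibliography}{EGHP}

\bibitem[Ag]{Ag} D.~Agostini, \emph{A note on homogeneous ideals of polarized abelian surfaces}, Bull. Lond. Math. Soc. 49 (2017); arXiv:1604.06228.

\bibitem[BL]{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

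\bibitem[Ca]{Ca} F.~Caucci, \emph{The basepoint-freeness threshold and syzygies of abelian varieties}, Algebra Number Theory 14 (2020); arXiv:1902.07774.

\bibitem[EGHP]{EGHP} D.~Eisenbud, M.~Green, K.~Hulek and S.~Popescu, \emph{Restricting linear syzygies: algebra and geometry}, Compos. Math. 141 (2005); arXiv:math/0404516.

\bibitem[FG]{FG} L.~Fuentes Garc\'ia, \emph{Projective normality of abelian surfaces of type $(1,2d)$}, Manuscripta Math. 114 (2004); arXiv:math/0306058.

\bibitem[Gr]{Gr} D.~Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. 59 (1984).

\bibitem[G1]{G1} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984).

\bibitem[G2]{G2} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties II}, J. Differential Geom. 20 (1984).

\bibitem[GP]{GP} M.~Gross and S.~Popescu, \emph{Equations of $(1,d)$-polarized abelian surfaces}, Math. Ann. 310 (1998); arXiv:alg-geom/9609001.

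\bibitem[Ha]{Ha} C.~Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. 575 (2004).

\bibitem[In]{In} S.~P.~Inamdar, \emph{On syzygies of projective varieties}, Pacific J. Math. 177 (1997).

\bibitem[I1]{I1} A.~Ito, \emph{A remark on higher syzygies on abelian surfaces}, Comm. Algebra 46 (2018); arXiv:1710.01938.

\bibitem[I2]{I2} A.~Ito, \emph{Basepoint-freeness thresholds and higher syzygies on abelian threefolds}, Algebr. Geom. 9 (2022); arXiv:2008.10272.

\bibitem[J]{J} Z.~Jiang, \emph{Cohomological rank functions and syzygies of abelian varieties}, Math. Z. 300 (2022); arXiv:2010.10053.

\bibitem[JP]{JP} Z.~Jiang and G.~Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[KL]{KL} A.~K\"uronya and V.~Lozovanu, \emph{A Reider-type theorem for higher syzygies on abelian surfaces}, Algebr. Geom. 6 (2019); arXiv:1509.08621.

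\bibitem[LPP]{LPP} R.~Lazarsfeld, G.~Pareschi and M.~Popa, \emph{Local positivity, multiplier ideals, and syzygies of abelian varieties}, Algebra Number Theory 5 (2011); arXiv:1003.4470.

\bibitem[Lo]{Lo} V.~Lozovanu, \emph{Singular divisors and syzygies of polarized abelian threefolds}, arXiv:1803.08780.

\bibitem[Mu]{Mu} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem[Pa]{Pa} G.~Pareschi, \emph{Syzygies of abelian varieties}, J. Amer. Math. Soc. 13 (2000).

\bibitem[PP2]{PP2} G.~Pareschi and M.~Popa, \emph{Regularity on abelian varieties II: basic results on linear series and defining equations}, J. Algebraic Geom. 13 (2004); arXiv:math/0110004.

\bibitem[PP3]{PP3} G.~Pareschi and M.~Popa, \emph{Regularity on abelian varieties III: relationship with generic vanishing and applications}, Clay Math. Proc. 14 (2011).

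\bibitem[PoP]{PoP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem[Re]{Re} I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988).

\end{thebibliography}

\end{document}
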